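\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:short}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\T}{\overline{T}}

\title{Common perturbations of bridge multisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bridge multisection presents a surface in a multisected 4--manifold as a cyclic sequence of $n$ trivial tangles. Aranda and Engelhardt showed that two such presentations of a surface in $S^4$ are connected by perturbations, their inverses, and moves that split or merge sectors. We prove that perturbations alone are enough: in any multisected closed orientable 4--manifold, any two bridge positions of the same surface have a common perturbation. This is new already for bridge trisections in $S^4$. We also show that, once inverses are allowed, perturbations through at most $\lfloor n/2\rfloor$ sectors suffice, and that this bound is sharp for every $n\geq 4$.
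\end{abstract}

\maketitle

\section{Introduction}

Two bridge splittings of a link with respect to the same Heegaard surface have a common perturbation \cite{Hay98,Zup13}. This is the knot-theoretic form of the Reidemeister--Singer theorem. Our goal is to prove the same statement for knotted surfaces.

In 2017, Meier and Zupan introduced bridge trisections and proved that two bridge trisections of a surface in $S^4$ are connected by perturbations and deperturbations \cite{MZ17}. They pointed out that two perturbations need not commute, and suggested that a common perturbation may fail to exist. Hughes, Kim, and Miller extended their theorem to all trisected 4--manifolds, again using deperturbations \cite{HKM20}. Courte, Moussard, Ren, and Zhou recently asked, in every dimension, whether two bridge positions become isotopic after perturbations \cite[Sec 7]{CMRZ26}.

In 2022, Islambouli, Karimi, Lambert-Cole, and Meier defined bridge multisections, in which the number $n$ of sectors is arbitrary \cite{IKLM22}. Aranda and Engelhardt proved that two multiplane diagrams of a surface in $S^4$ are related by multiplane moves \cite{AE24}. Apart from isotopies, these are the \emph{multiple-sector perturbations}, their inverses, and the \emph{split} and \emph{merge} moves, which change $n$. Their proof merges sectors until $n=3$. One might expect such a change to be unavoidable, since $S^2\times S^2$ has two 4--sections that are not related by stabilizations \cite{BCGM23}.

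Our main result removes the split moves, the merge moves, and the deperturbations. It also allows any ambient multisection.

\begin{thmA}
Fix an $n$--section, $n\geq 3$, of a closed connected orientable 4--manifold $X$. Any two bridge multisections of isotopic surfaces in $X$ have a common perturbation.
\end{thmA}

The surfaces may be disconnected or non-orientable. For $X=S^4$, the perturbations we use are among those of \cite{AE24}, so the uniqueness theorem of that paper follows (Corollary \ref{cor:diagrams}). For $n=3$, they are those of Meier and Zupan. With perturbations understood in this sense, Theorem \ref{thm:main} answers the question of \cite{CMRZ26} for surfaces in orientable 4--manifolds.

An $m$--sector perturbation pushes the surface along a disk that crosses $m$ consecutive sectors, where $0\leq m\leq n-2$. We determine how large $m$ must be in a complete set of moves.

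\begin{thmB}
Fix an $n$--section of $X$ with $n\geq 4$, and allow the $m$--sector perturbations with $m\leq k$ together with their inverses. If $k\geq\lfloor n/2\rfloor$, these moves connect any two bridge multisections of isotopic surfaces. If $k<\lfloor n/2\rfloor$, every bridge multisected surface has infinitely many bridge multisections, no two of which are connected by these moves.
\end{thmB}

We do not know whether the two theorems can be combined.

\begin{question}
Can a common perturbation always be reached by $m$--sector perturbations with $m\leq\lfloor n/2\rfloor$?
\end{question}

We do not try to make arbitrary perturbations commute. Instead, we use three smaller families of moves for which common upper bounds can be found directly: the 0--sector perturbations (Section \ref{sec:zero}), the subdivisions of a cell structure on the surface (Section \ref{sec:diagrams}), and the finger moves across a 2--complex in $X$ (Section \ref{sec:spine}). The last family is empty when the central surface is a sphere. Readers interested only in multiplane diagrams may skip it, along with everything that concerns cut systems and long caps.

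The passage between bridge trisections and banded links is due to Meier and Zupan \cite{MZ17}. The idea of perturbing until bands from different sectors become simultaneously dual comes from \cite[Sec 5.3]{AE24}. Proposition \ref{prop:calculus} rests on a relative version of the calculus of banded unlinks \cite{Swe01,KK08,HKM20}.

\tableofcontents

\section{Background}

All manifolds are smooth, and corners are smoothed without comment. An \emph{unlink} is a link that bounds disjoint embedded disks. A band meets a link $K$ in its two \emph{feet}, and its other two edges are its \emph{sides}. We write $K[v]$ for the result of surgery along a set $v$ of bands.

\subsection{Trivial tangles}
Let $H$ be a handlebody with boundary $\Sigma$, and let $C=\Sigma\times[0,1]$ be a collar of $\Sigma=\Sigma\times\{0\}$. Tangles are vertical near $\Sigma$, and their endpoints are called \emph{punctures}. A tangle is \emph{trivial} if its strands have disjoint bridge disks. The arcs in which these disks meet $\Sigma$ form a system of \emph{shadows}. A system of disjoint arcs in $\Sigma$ determines a trivial tangle in $C$, and hence in $H$.

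Let $T$ be a tangle and let $c\subset\Sigma\setminus\partial T$ be an arc. The \emph{cap over $c$} is the strand obtained by pushing $c$ slightly into $H$, beneath everything else.

\begin{remark}\label{rem:low}
Suppose that some caps lie over a disk $Q\subset\Sigma\setminus\partial T$. Dragging $Q$ by an isotopy of $\Sigma$ that fixes $\partial T$ moves these caps and leaves $T$ unchanged. Equivalently, shadows of $T$ may be pushed across $Q$.
\end{remark}

Suppose that $c$ lies in the interior of one arc of a system of shadows for $T$. Deleting the interior of $c$ leaves shadows for a trivial tangle $T'$, which we call a \emph{cut of $T$ along $c$}. It is the result of surgery on the vertical band over $c$, and $T$ is recovered by pushing $T'\cup c$ into $H$. We can slide $c$ to an end of its shadow. Hence, up to an isotopy of $\Sigma$ fixing $\partial T$, a cut depends only on the strand being cut, and it can be made in a small neighborhood of a puncture.

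Let $\gamma\subset\Sigma$ be a curve that misses the shadows and bounds a disk $d\subset H$. A \emph{slide across $d$} band sums one shadow with $\gamma$ along an arc that otherwise misses the shadows. It changes the tangle by an isotopy of $H$ that sweeps out $d$. Given a cut system $\alpha$ for $H$, an \emph{$\alpha$--slide} is a slide for which $\gamma$ is isotopic in $\Sigma$ to a curve of $\alpha$. A disk is \emph{standard} if it is an iterated band sum of parallel copies of the $\alpha$--disks and of trivial disks in $C$.

\begin{lemma}\label{lem:slides}
\begin{enumerate}
\item Every family of disjoint properly embedded disks in $H$ is isotopic to a family of standard disks.
\item A slide across a standard disk $d$ is a composition of $\alpha$--slides and isotopies in $C$, which together sweep out $d$.
\item Any two systems of shadows for a trivial tangle in $H$ are related by $\alpha$--slides and isotopies of the corresponding tangles in $C$.
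\end{enumerate}
\end{lemma}

\begin{proof}
For (1), boundary compress along outermost arcs in the $\alpha$--disks until the family misses them. A disk in the remaining ball is standard, and band sums reverse the compressions. For (2), suppose that $d$ is a band sum of $d'$ and $d''$. Isotope the dual band off the shadows and off the arc of the slide. Then slide across $d'$, slide across $d''$, and use induction.

For (3), take two systems of bridge disks. After an isotopy, they meet only along the tangle and in arcs with both ends on $\Sigma$. Surgering the first system along an outermost disk of the second reduces the number of arcs and changes one shadow by a slide. When no arcs remain, two corresponding shadows form a curve that bounds a disk in $H$, so they also differ by a slide. Now apply (1) and (2).
\end{proof}

\subsection{Bridge multisections}
An \emph{$n$--section} of $X$ is a decomposition $X=X_1\cup\dots\cup X_n$ into 4--dimensional 1--handlebodies arranged cyclically around a closed surface $\Sigma$ \cite{IN24}. Each $H_i=X_{i-1}\cap X_i$ is a handlebody bounded by $\Sigma$, and $\partial X_i=H_i\cup H_{i+1}$. We fix such a decomposition from now on.

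A surface is in \emph{bridge position} if it meets each $H_i$ in a trivial tangle $T_i$ and each $X_i$ in boundary parallel disks. An unlink in the boundary of a 1--handlebody bounds a unique system of boundary parallel disks, up to isotopy \cite{MZ18}. We therefore define a \emph{bridge multisection}, or simply a \emph{multisection}, to be a tuple $\Tcal=(T_1,\dots,T_n)$ of trivial tangles $T_i\subset H_i$ with common endpoints such that every $L_i=T_i\cup\T_{i+1}$ is an unlink. Tuples are considered up to isotopies of the tangles and simultaneous isotopies of $\Sigma$. For multiplane diagrams, these are the interior Reidemeister moves and the mutual braid moves.

A \emph{polygon system} for $L_i$ is a collection of disjoint polygons in $\Sigma$ whose vertices are the punctures and whose sides alternate between a system of shadows for $T_i$ and one for $T_{i+1}$. Bigons are allowed.

\begin{lemma}\label{lem:polygons}
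Every unlink in bridge position in $\partial X_i$ has a polygon system.
\end{lemma}

\begin{proof}
This combines two known results. If a link exterior is reducible, it contains an essential sphere that meets the bridge surface in one curve \cite{HS01,BS05}. Cutting along such spheres reduces the lemma to the unknot in $S^3$. Every bridge splitting of the unknot, with respect to any Heegaard surface, is obtained by perturbing a small 1--bridge circle \cite{Ota82,HS98}, and so has a polygon.
\end{proof}

\begin{remark}\label{rem:leaf}
Suppose that one component of $L_i$ consists of caps over the sides of a polygon $Q$ containing no other punctures. Let $c$ be an arc from a vertex of $Q$ to a puncture outside $Q$, with interior disjoint from $Q$ and from the punctures. Then $L_i$ has a polygon system that meets $c$ only in its endpoints. Indeed, take a polygon system for the other components and push it off $Q\cup c$, using Remark \ref{rem:low}.
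\end{remark}

\subsection{Perturbations}

\begin{definition}\label{def:pert}
Let $I\subset\Z_n$ consist of $m+1$ consecutive indices, $0\leq m\leq n-2$, and let $c\subset\Sigma$ be an arc missing the punctures of $\Tcal$. A tuple $\Tcal'$ is an \emph{$I$--perturbation of $\Tcal$ along $c$}, or an \emph{$m$--sector perturbation}, if
\begin{enumerate}
\item for $i\notin I$, the tangle $T_i'$ is $T_i$ together with the cap over $c$,
\item for $i\in I$, the tangle $T_i'$ is a cut of $T_i$ along $c$, and
\item if $i,i+1\in I$, then $L'_i$ has a polygon system that meets $c$ only in its endpoints, and these lie on different polygons.
\end{enumerate}
We write $\Tcal\leq\Scal$ if $\Scal$ is obtained from $\Tcal$ by finitely many perturbations. A \emph{common perturbation} of two multisections is an upper bound for them in this order.
\end{definition}

The tuple $\Tcal'$ is again a multisection. If exactly one of $i,i+1$ is in $I$, then $L_i'$ is isotopic to $L_i$. If neither is, then $L'_i$ has one more split unknot.

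In $S^4$, this is a multiple-sector perturbation in the sense of \cite[Sec 5.1]{AE24}. The vertical bands over $c$ are the type 1 arcs. The boundary of a thickened polygon from (3) is the sphere required for admissibility in \cite[Def 4.1]{AE24}, and the framing is zero because a component of $L_i$ is divided in two. As explained there, the surface changes by an isotopy. That argument is local and applies in any $X$.

\section{Zero-sector perturbations}\label{sec:zero}

The $\{1\}$--perturbations commute with all other perturbations. This lets us ignore them, and even drop the requirement that $T_1$ be trivial.

\begin{lemma}\label{lem:commute}
Let $\Tcal'$ be an $I$--perturbation of $\Tcal$, and let $\Tcal''$ be a $\{1\}$--perturbation of $\Tcal$. Then some $\{1\}$--perturbation of $\Tcal'$ is an $I$--perturbation of $\Tcal''$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:low}, the $\{1\}$--perturbation can be made in a small neighborhood of a puncture, away from the arc $c$ of the $I$--perturbation. Make the same change to $\Tcal'$. Each polygon system gains either a small bigon or two short sides, away from $c$. Thus the conditions of Definition \ref{def:pert} persist.
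\end{proof}

Write $\Tcal\approx\Scal$ if the two multisections become equal after finitely many $\{1\}$--perturbations of each. Write $\Tcal\preceq\Scal$ if $\Tcal\leq\Scal'$ for some $\Scal'\approx\Scal$. By Lemma \ref{lem:commute}, $\approx$ is an equivalence relation and $\preceq$ is a transitive relation on its classes. Moreover,
\begin{equation}\label{eq:bound}
\text{if $\Tcal\preceq\Scal$ and $\Tcal'\preceq\Scal$, then $\Tcal$ and $\Tcal'$ have a common perturbation.}
\end{equation}

Now let $(t,T_2,\dots,T_n)$ satisfy the definition of a multisection, except that $t\subset H_1$ is an arbitrary tangle, possibly with closed components. A \emph{trivialization} of $t$ is a trivial tangle $T\subset H_1$, together with disjoint arcs $c\subset\Sigma\setminus\partial t$, such that $T\cup c$ becomes isotopic to $t$ when pushed into $H_1$. Replacing $t$ by $T$ and adding the caps over $c$ to $T_2,\dots,T_n$ gives a multisection.

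\begin{lemma}\label{lem:trivialize}
Trivializations exist, and the $\approx$--class of the resulting multisection does not depend on the choice.
\end{lemma}

\begin{proof}
Push $t$ into a collar of $\Sigma$ in $H_1$ and project it to a diagram on $\Sigma$. At a crossing, call the branch closer to $\Sigma$ \emph{near} and the other \emph{far}. A \emph{marking} is a collection $c$ of disjoint arcs of the diagram that contains every near branch, contains no far branch or endpoint, and meets every closed component. The rest of the diagram is a system of shadows, so a marking gives a trivialization. Drawing $T$ by its shadows shows that every trivialization arises this way.

Adding a short arc to a marking is a $\{1\}$--perturbation. So is opening a short gap in a marked arc, since the gap carries a cap of $T$ that can be dragged to the end of that arc. These operations and their inverses connect any two markings of a diagram. Hence the class depends only on the diagram.

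Two diagrams of $t$ are related by isotopies of $\Sigma$, Reidemeister moves, and moves that pass a strand across an endpoint of $t$ or across a meridian disk of $H_1$. Apart from the isotopies, each move replaces an arc that is far at all of its crossings by another such arc. Mark the two diagrams in the same way, avoiding these two arcs and covering the near branches of both diagrams. Then $c$ is unchanged and $T$ changes by an isotopy.
\end{proof}

\section{Banded diagrams}\label{sec:diagrams}

In this section we build multisections from banded links in $Y=\partial X_n=H_1\cup H_n$. We show that refining the banded link perturbs the multisection. Throughout, $C$ is identified with a collar of $\Sigma$ in each of $H_2,\dots,H_n$.

\subsection{Long caps and diagrams}
For $2\leq j\leq n-1$, fix a cut system $\alpha_j$ for $H_j$, with all the curves in general position. On each curve, fix a short arc that misses the other curves. Fix heights $0<r_2<\dots<r_{n-1}<1$.

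Let $\mathbf a$ be a finite family of nearby parallel copies of these curves. A curve $a\in\mathbf a$ that comes from $\alpha_j$ has \emph{level} $j$, and it inherits a short arc $z$. Its \emph{short cap} is the cap over $z$ in $C$, and its \emph{long cap} is
\[
(\partial z\times[0,r_j])\cup\big((a\setminus z)\times\{r_j\}\big)\subset C.
\]
Let $U_i$ consist of the long caps of level less than $i$ and the short caps of level at least $i$. After a slight tilt each strand has one maximum, so $U_i$ is trivial. The tangles $U_i$ and $U_{i+1}$ are isotopic in $H_i$, because nothing lies above the curves of level $i$. Let $K_0\subset Y$ be the link formed by $U_n$ and the caps over the arcs $z$ in $H_1$.

\begin{definition}
A \emph{diagram} $A=(\mathbf a,D,v)$ consists of a family $\mathbf a$, disjoint disks $D\subset Y\setminus K_0$, and disjoint bands $v$ attached to $K=K_0\cup\partial D$ away from the long caps, such that $K[v]$ is an unlink. Bands may pass through the interior of $D$. \emph{Equivalence} of diagrams is generated by the following moves.
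\begin{enumerate}
\item[(E1)] An isotopy of $Y$ that preserves $K_0$ and fixes the long caps.
\item[(E2)] A new choice of some disks of $D$, with the same boundaries, inside a ball that contains the old ones and misses the rest of $K\cup D$.
\item[(E3)] A \emph{swim}, which changes one band $w$ by an isotopy in the complement of $K[v\setminus w]$ that fixes its feet.
\end{enumerate}
\end{definition}

The components of $K_0$ that come from a single curve of $\alpha_j$ are fibers $S^1\times\{pt\}$ of a thin solid torus $S^1\times D^2$, which meets $\Sigma$ in two meridian disks. A \emph{cable move} applies an isotopy of the $D^2$ factor, fixed on its boundary, that ends by permuting these fibers.

We say that $A$ \emph{lies in $H_1$} if $D\cup v\subset\operatorname{int}H_1$. For any trivial tangle $T\subset H_n$, there is a graph $\Theta$ such that $H_n\setminus(T\cup\Theta)$ is a collar on the punctured surface $\Sigma$. Apply this to $U_n$. If the disks of $D$ are small and the bands are thin, they miss $\Theta$, so every diagram can be pushed into $H_1$. During a generic isotopy, only the bands cross $\Theta$. Hence two ways of pushing a diagram into $H_1$ differ by swims and isotopies of $H_1$.

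\subsection{The multisection of a diagram}
A \emph{block with label $j$}, $2\leq j\leq n-1$, is a rectangle in $\Sigma$ with sides $o,c,o',c'$ whose only punctures are its corners. It contributes the caps over $o$ and $o'$ to $T_2,\dots,T_j$, and the caps over $c$ and $c'$ to $T_{j+1},\dots,T_n$. By Remark \ref{rem:low}, blocks may be taken to be small.

Let $A$ lie in $H_1$, and let $\ell\colon v\to\{2,\dots,n-1\}$ be a labeling. Shrink each band and drag it along an arc to $\Sigma$, pulling $K$ behind it, so that it becomes a block whose feet are $o$ and $o'$. Let $t$ be the part of $K$ that remains in $H_1$. For $i\geq2$, let $T_i$ be the union of $U_i$ and the caps contributed by the blocks.

Then $t\cup\T_2$ is the unlink formed by $\partial D$ and some small circles, and $T_n\cup\overline t=K[v]$. For $2\leq i<n$, the link $T_i\cup\T_{i+1}$ has a polygon system made of bigons and the blocks labeled $i$. Thus Lemma \ref{lem:trivialize} gives a $\approx$--class of multisections, which we denote by $[A,\ell]$.

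\begin{lemma}\label{lem:class}
The class $[A,\ell]$ is well defined. It is unchanged by isotopies of $H_1$, by cable moves, and by swims of bands labeled $n-1$.
\end{lemma}

\begin{proof}
Since $\pi_1(\Sigma)\to\pi_1(H_1)$ is onto, two choices of dragging arcs differ by isotopies and crossing changes. An isotopy of an arc moves its block in $\Sigma$, and twisting the arc rotates the block. Turning the band over amounts to opposite half twists of $o$ and $o'$. All of these are isotopies of $\Sigma$.

A crossing change can be slid along the arc to $\Sigma$, where it passes strands of $t$ over a block. To pass one strand, choose a trivialization in which that strand contains one of the arcs $c$, next to the block. Pushing this arc across the block makes the desired change to $t$. It changes none of the tangles of the multisection, by Remark \ref{rem:low}. This proves that $[A,\ell]$ is well defined and invariant under isotopies of $H_1$.

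A cable move preserves $\Sigma$. On $\Sigma$ it braids the two ends of a family of parallel caps in the same way, which preserves both the short caps and the long caps. So it is an isotopy of the tuple.

Finally, let $w$ be labeled $n-1$, and put all other bands in blocks. The link $\Lambda=K[v\setminus w]$ meets $H_n$ in a trivial tangle, with a graph $\Theta$ as above. A generic isotopy of $w$ crosses $\Theta$ finitely many times, and between crossings it can be compressed into $H_1$. Each edge of $\Theta$ is dual to a disk $d\subset H_n\setminus\Lambda$. A crossing replaces a portion of $w$ that runs along an arc of $\partial d$ by one that runs along the complementary arc. In both diagrams, shrink $w$ to this portion and use it as the block of $w$. The two tuples have the same $t$. They have the same $T_2,\dots,T_{n-1}$, since these see only the feet of the block. Their last tangles are isotopic across $d$.
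\end{proof}

\subsection{Refinements}
We use three ways of enlarging a diagram.
\begin{enumerate}
\item To \emph{subdivide} a band, add to $D$ a short cross-section of it that misses $D$. The band is replaced by its two remaining pieces.
\item To \emph{add a leaf}, add to $D$ a small disk away from the diagram. Join its boundary to $K$ by a new band that misses the interior of this disk.
\item To \emph{add a chord}, add a band that lies in one disk of a system of spanning disks for $K[v]$. Equivalently, the new band is parallel to an arc of $K[v]$.
\end{enumerate}
A \emph{refinement} of $A$ is the result of finitely many of these operations and equivalences.

Two chords with the same feet differ by a swim. Indeed, both are isotopic to thin bands parallel to the same arc of $K[v]$. Two such bands differ by twisting around that arc, which is undone by turning one foot around $K$.

\begin{lemma}\label{lem:contract}
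Suppose that a multisection $\Tcal'$ contains a block $o,c,o',c'$ with label $j$. Suppose that $o$ is also a side of a small square $Q$, otherwise disjoint from the block, whose sides carry caps of $T'_2$ and $T'_1$ alternately. Form $\Tcal$ by replacing the block with the cap over $c'$ in every $T_i'$, $i\geq2$, and replacing $T_1'$ with $T_1'\cup c$. Then $\Tcal'$ is a $\{1,\dots,j\}$--perturbation of $\Tcal$ along $c$.

In particular, $[A,\ell]\preceq[A',\ell']$ if $A'$ is obtained by subdividing a band or adding a leaf, the new band has any label, and the old labels are kept.
\end{lemma}

\begin{proof}
For $i>j$, the tangle $T'_i$ is $T_i$ together with the cap over $c$. For $2\leq i\leq j$, it is a cut of $T_i$ along $c$, because $o\cup c\cup o'$ is isotopic to $c'$. Remark \ref{rem:leaf} gives condition (3) of Definition \ref{def:pert}: use $Q$ for $L'_1$, and the bigon over $o$ for $L_2',\dots,L'_{j-1}$. The polygon system for $L_1'$ also shows that $T_1$ is trivial and that $T_1'$ is a cut of it.

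For the last statement, place the new disk of $A'$ as the square $Q$, next to the block of the new band. The side of $Q$ opposite $o$ belongs to the block of the old band in the case of a subdivision, and carries an ordinary cap in the case of a leaf. Then $\Tcal$ represents $[A,\ell]$.
\end{proof}

\begin{lemma}\label{lem:chord}
If $(A',\ell')$ is obtained from $(A,\ell)$ by adding a chord labeled $n-1$, then $[A,\ell]\preceq[A',\ell']$.
\end{lemma}

\begin{proof}
Choose a representative $\Tcal$ of $[A,\ell]$ in which one foot of the chord lies on a strand of $T_1$, and the other lies on a small cap $o$ coming from the trivialization. These strands give two sides of one polygon in a polygon system for $L_n$. Pinch the two sides together through the polygon along an arc $c$, and cut both along $c$. This defines an $\{n,1\}$--perturbation $\Tcal'$. Let $\rho_n$ and $\rho_1$ be the vertical bands over $c$.

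The cut of $T_n$ depends only on the strand $o$. So, after dragging $c$, we may assume that $\rho_n$ is a short band from $c$ to $o$. Now $o$, $\rho_n$, and $c$ form a block with label $n-1$. Hence $\Tcal'$ represents the diagram obtained from $A$ by adding the band $\rho_n\cup\rho_1$ with label $n-1$. This band lies in the spanning disk formed by the pinched polygon and its bridge disks, so it is a chord with the prescribed feet. It differs from the given chord by a swim, and Lemma \ref{lem:class} applies.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $(A,\ell)$ and $(A',\ell')$ be labeled diagrams that lie in $H_1$. If $A$ and $A'$ have a common refinement, then $[A,\ell]$ and $[A',\ell']$ have an upper bound for $\preceq$.
\end{proposition}

\begin{proof}
For a diagram $B$ in $H_1$, let $\Bcal(B)$ be the set of all $\Tcal$ such that $\Tcal\preceq[B_1,\ell_1]$ for some labeled iterated subdivision $(B_1,\ell_1)$ of $B$. Such a subdivision is described by one nonempty word in the letters $2,\dots,n-1$ for each band. By Lemma \ref{lem:contract}, inserting a letter anywhere moves the class up. Two words are both subsequences of their concatenation. Hence any two elements of $\Bcal(B)$ have an upper bound.

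The set $\Bcal(B)$ is unchanged by a swim of any band $w$. To see this, append the letter $n-1$ to the word of $w$, and squeeze the other pieces of $w$ into a small neighborhood of one foot. The swim is then performed by a band labeled $n-1$, and Lemma \ref{lem:class} applies. We can therefore define $\Bcal(B)$ for every diagram, by pushing it into $H_1$. It is invariant under (E1) and (E3). It is invariant under (E2), since the whole ball can be pushed into $H_1$ and the tuples do not involve $D$.

Subdividing $B$ does not change $\Bcal(B)$. By Lemmas \ref{lem:contract} and \ref{lem:chord}, adding a leaf or a chord can only enlarge it. So if $B$ refines both $A$ and $A'$, then both classes lie in $\Bcal(B)$.
\end{proof}

Think of the components of $K$, the bands, and the spanning disks of $K[v]$ as the vertices, edges, and faces of a cell structure. The next proof superimposes two subdivisions of this structure.

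\begin{proposition}\label{prop:confluence}
Any two refinements of a diagram have a common refinement. Hence, having a common refinement is an equivalence relation.
\end{proposition}

\begin{proof}
Fix spanning disks $G$ for the link $K[v]$ of a diagram $A$. We may assume that the interior of $G$ meets the bands in arcs parallel to their cores. Let $A_1$ be an iterated subdivision of $A$, and let $\Gamma\subset G$ be a graph that misses these arcs. We require that $\Gamma$ meet $\partial G$ only in univalent vertices, away from the long caps and the bands of $A_1$. We also require that every component of $\Gamma$ meet $\partial G$, and that the interior vertices miss $D$. Thicken the interior vertices to disks and the edges to bands, all within $G$. Adding them to $A_1$ gives a diagram $A_1*\Gamma$. The components of the complement of the thickened graph in $G$ are spanning disks for its surgered link.

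We claim that every refinement of $A$ is equivalent to some $A_1*\Gamma$. Up to equivalence, a subdivision depends only on the band, and a leaf or chord depends only on where it is attached. Moreover, these operations carry equivalent diagrams to equivalent diagrams. This needs checking only for a chord and a swim. A swim of $w$ is a sequence of isotopies and of passages of $w$ across cocores of other bands. If the chord is drawn close to $K[v]$, then any part of it that runs along $w$ swims together with $w$. So the operations may be applied one at a time to a diagram $A_1*\Gamma$. A subdivision subdivides $A_1$ or $\Gamma$, and a leaf or chord can be drawn in $G\setminus\Gamma$. The claim follows.

Given $A_1*\Gamma_1$ and $A_2*\Gamma_2$, choose a common subdivision $A_3$ of $A_1$ and $A_2$. Put the graphs in general position, and let $\Gamma$ be their union, with a vertex at each crossing. To pass from $A_3*\Gamma_1$ to $A_3*\Gamma$, first subdivide the edges of $\Gamma_1$ at the crossings. Then add the remaining edges one at a time, so that each starts on $\partial G$ or on the graph already built. Each new edge is a leaf or a chord. By symmetry, $A_3*\Gamma$ refines both diagrams.
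\end{proof}

\begin{remark}\label{rem:bandslide}
A \emph{band slide} drags one foot of a band $w$ along an arc of $K[v\setminus w]$, which may run over other bands or long caps. Let $w'$ be the new band, pushed off $w$. Then $w'$ is a chord of the old diagram and $w$ is a chord of the new one. The diagram containing both is a common refinement.
\end{remark}

\section{Common perturbations}\label{sec:main}

\subsection{The surface of a diagram}
Put $H_1^+=H_1\cup C$, $J=[1,n+\frac14]$, and $J_j=[j-\frac14,j+\frac14]$. A regular neighborhood of $H_1\cup\dots\cup H_n$ in $X$ is
\[
(H_1^+\times J)\cup\bigcup_{j=2}^n(H_j\times J_j),
\]
glued along the sets $C\times J_j$. We refer to the last coordinate as time. The complementary regions are shrunken copies $V_i$ of the sectors $X_i$. Let $\Omega=(Y\times J_n)\cup V_n$, and let $M$ be the closure of $X\setminus\Omega$.

For a curve $a$ of level $j$, let $E_a\subset M$ be the disk with the following movie. A small circle is born, made of the caps over $z$ in $H_1$ and in $C$. During $J_j$, its short cap is swept across the disk bounded by $a$ in $H_j$ and becomes the long cap. After that the circle is stationary.

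The disks $E_a$ are parallel to the cocores of the 2--handles in a handle decomposition of $M$ with no handles of higher index. To see this, note that $M$ is obtained from
\[
M_0=V_1\cup\dots\cup V_{n-1}\cup\bigcup_{j=2}^{n-1}\big(\overline{H_j\setminus C}\times J_j\big)
\]
by adding $H_1^+\times[1,n-\frac14]$, which is a collar on part of $\partial M_0$. Removing neighborhoods of the $\alpha_j$--disks from $M_0$ leaves a boundary sum $V$ of $V_1,\dots,V_{n-1}$, which is a 1--handlebody. In the collar, $E_a$ is isotopic to the product of $a$ with the broken line through $(1,j)$, $(r_j,j)$, and $(r_j,n-\frac14)$, in the coordinates (height, time). These lines are disjoint because the $r_j$ increase, so they may be taken as lines of the collar.

Let $Z$ be the 2--complex formed by the cores of these handles. A surface is \emph{transverse to $Z$} if it misses the 1--skeleton and is transverse to the 2--cells. A \emph{$Z$--isotopy} is an isotopy through such surfaces. If $\Sigma$ is a sphere, then $M$ is a ball and we take $Z$ to be a point.

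A diagram $A$ determines a surface $F_A$ transverse to $Z$. It meets $M$ in the disks $E_a$, $a\in\mathbf a$. During $J_n$, the disks $D$ are born and then the bands $v$ are attached. Finally, $K[v]$ is capped by boundary parallel disks in $V_n$.

\begin{proposition}\label{prop:calculus}
If $F_A$ and $F_{A'}$ are $Z$--isotopic, then $A$ and $A'$ have a common refinement, after cable moves on $A'$.
\end{proposition}

\begin{proof}
Expanding a neighborhood of $Z$, we may assume that every surface $F_s$ of the isotopy meets $M$ in parallel cocores. After cable moves on $A'$, these cocores are stationary. It remains to study an isotopy in $\Omega$ that fixes the boundary $K_0$.

Choose a Morse function $h$ on $\Omega$ that agrees with time on $Y\times J_n$ and has only critical points of index 3 and 4. We may assume that these lie above $F_0\cup F_1$, and that each capping disk of $F_0$ or $F_1$ has a single critical point. Generically, $F_s$ misses the critical points of $h$, and $h|_{F_s}$ is Morse except at finitely many births and deaths. Choose a generic path of gradient-like vector fields for the pairs $(\Omega,F_s)$, in the sense of \cite{BP16}.

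In a regular level of $h$, the ascending set of an index $p$ critical point of $h|_{F_s}$ has dimension $2-p$, and its descending set has dimension $p$. The ascending set of a critical point of $h$ has dimension at most $0$. So for no $s$ does a trajectory rise from a saddle to a minimum, or from a maximum or a critical point of $h$ to a saddle or minimum. At each birth or death, the same count shows that no trajectory prevents us from placing the degenerate point between the two indices involved.

Critical points with no connecting trajectory can be reordered without changing the vector field \cite[Sec 4]{BP16}. Thus, locally in $s$, there are functions $h_s$ with the given gradient-like fields for which the minima lie below the saddles, and the saddles lie below all remaining critical points. These conditions are convex. A partition of unity gives a path of such functions with $h_0=h_1=h$.

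Identify a level between the minima and the saddles with $Y$, continuously in $s$, so that the annuli rising from $\partial\Omega$ end in $K_0$. The ascending sets of the minima and the descending sets of the saddles give disks and bands in this level. They change by isotopy, except at the following moments.
\begin{itemize}
\item A trajectory joins two minima. This is a move (E2).
\item A trajectory joins two saddles. This is a band slide if the trajectory lies in $F_s$, and a swim otherwise.
\item A birth or death occurs. Changing the vector field, at the cost of the previous moves, we may keep the other disks and bands away from the degenerate point. Then the diagram gains or loses a leaf or a chord.
\end{itemize}
A foot that travels over a long cap also gives a band slide. The result now follows from Proposition \ref{prop:confluence} and Remark \ref{rem:bandslide}.
\end{proof}

\subsection{Planar movies}
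Consider a polygon with sides $a_1,b_1,\dots,a_r,b_r$. Join $a_p$ to $a_{p+1}$ by a band inside the polygon parallel to $b_p$, for $1\leq p<r$. Surgery on these bands turns the $a$--sides into the $b$--sides, up to isotopy. Doing this in every polygon of a system is a \emph{polygon step} between two trivial tangles in $C$.

\begin{definition}
A \emph{planar movie} consists of a trivial tangle $T_1\subset H_1$ and trivial tangles $\tau_\theta\subset C$, $\theta\in J$, all with the same endpoints, as follows.
\begin{enumerate}
\item The initial link $T_1\cup\tau_1$ bounds given disjoint disks in $H_1^+$, and the final link is an unlink in $Y$.
\item The tangle $\tau_\theta$ changes by isotopy in $C$, except for finitely many \emph{steps}. For $2\leq j\leq n-1$, there are $\alpha_j$--slides during $J_j$ and one polygon step between $J_j$ and $J_{j+1}$.
\end{enumerate}
Its multisection is $(T_1,\tau_2,\dots,\tau_n)$, with $\tau_j$ regarded in $H_j$. Its surface is the trace of the movie, closed by the initial disks and by boundary parallel disks in $V_n$.
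\end{definition}

This surface is transverse to $Z$, and each slide contributes one point of intersection. Collapsing $H_1\times J$ to $H_1$ shows that it is isotopic to the surface described by the multisection. Every multisection comes from a planar movie: choose polygon systems for $L_1,\dots,L_{n-1}$, and use Lemma \ref{lem:slides} to connect the two resulting systems of shadows for each of $T_2,\dots,T_{n-1}$.

\begin{proposition}\label{prop:straight}
Let a planar movie have multisection $\Tcal$ and surface $F$. There is a labeled diagram $(A,\ell)$ in $H_1$ such that $\Tcal\preceq[A,\ell]$ and $F_A$ is $Z$--isotopic to $F$.
\end{proposition}

\begin{proof}
Call the movie \emph{straight} up to a given time if, until then, $\tau_\theta$ consists of short caps, long caps, caps of blocks, and other small caps, and is stationary except that polygon steps surger blocks and slides turn short caps into long caps. An isotopy of $\Sigma$ shrinks the shadows of $\tau_1$, so we may assume that the movie is straight at the start. We straighten the steps in order, using only perturbations and $Z$--isotopies.

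Suppose that the movie is straight through some step, and let $\tau$ be the tangle at that time. Postponing the isotopy that follows, we may assume that the next step is applied to $\tau$ itself. It is described by bands in $\Sigma$ attached to some system $\sigma$ of shadows for $\tau$ in $C$. Let $\sigma'$ be the surgered system.

\emph{Isolating the feet.} Choose a small arc of $\sigma$ on each side of every foot that lies on $\sigma$. These arcs also lie in $\sigma'$. Add the caps over them to $T_1$. The arcs divide a shadow $o$ of $\sigma$ into consecutive pieces $o_0,\dots,o_r$, and $o_0$ contains no foot. At all times before the step, drag the puncture at the end of $o_r$ back along $o$ until it reaches $o_0$, and add the caps over $o_1,\dots,o_r$. At all times after the step, do the same using $\sigma'$. Immediately before and after the step, we get the tangles whose shadows are $\sigma$ and $\sigma'$ with the chosen arcs deleted. So the two parts form a movie. At each time, the link has only acquired zigzags inside $H_1^+$, and the surface has changed by a $Z$--isotopy.

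The vacated part of a shadow is an arc that meets the dragged punctures in just one end. The shadows, curves, and polygons of any other step can therefore be pushed off it. Hence the new movie is planar. In the polygon system of any other step, the chosen arcs attach chains of new bigons to the old polygons. If the present step is a polygon step, the chosen arcs cut its polygons into rectangles and bigons. Thus Definition \ref{def:pert} holds for one arc after another, and the multisection has changed by $\{2,\dots,n\}$--perturbations.

Undo the dragging along $\sigma$ by an isotopy of $\Sigma$. The earlier part of the movie is now as before, except for the new caps. Each foot that lay on $\sigma$ has a new cap to itself. By Remark \ref{rem:low}, moving these caps does not disturb the earlier part.

\emph{Straightening a polygon step.} Each band, with its two caps, lies over a disk that contains no other punctures. Shrinking these disks turns them into blocks, labeled by the sector in which the step occurs.

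\emph{Straightening a slide.} Let $a$ be a new parallel copy of the relevant curve of $\alpha_j$, with short arc $z$. Let $\tau^0$ be the current tangle without the sliding cap. The slide is determined by a band from that cap up to $z\times\{1\}$. Its core is a spanning arc of an annulus $R\subset C\setminus\tau^0$ that runs from $\Sigma$ to $a\times\{1\}$. We compare it with the band $z\times[0,1]$, by the argument of \cite[Prop 2.8]{Sch20}.

Each strand of $\tau^0$ has one maximum, so $\tau^0$ can be flowed down to shadows in the complement of $z\times[0,1]$. Hence the core of $z\times[0,1]$ lies in a spanning annulus $R'\subset C\setminus\tau^0$ whose upper boundary crosses $a$ only at the top of that core. The intersection $R\cap R'$ contains an arc from this point to $\Sigma$. Both cores are isotopic to this arc, with their upper ends fixed and their lower ends moving in $\Sigma$. Drag the cap along these isotopies, and rotate it to correct the framing. It is now the short cap of $a$, and the slide turns it into the long cap. We can place the latter at height $r_j$, because all earlier long caps lie below or beside it.

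\emph{The diagram.} Once all steps are straight, the postponed isotopies are absorbed in $\Omega$. Above each short cap, and above the initial disks, insert a small circle. Join it to the cap by a vertical band labeled $n-1$, and let the upper arc of the circle take over the slide. This adds a canceling minimum and saddle to the surface. It changes the multisection by a $\{1\}$--perturbation followed by the perturbation of Lemma \ref{lem:contract}, with the small circle as the boundary of $Q$.

Push everything except the upper arcs of these circles into $H_1$. The initial disks, the blocks, and the new bands form a labeled diagram $(A,\ell)$, and our multisection represents $[A,\ell]$. The disks and bands are now disjoint from the slides, so they can be delayed until $J_n$. The surface is then $F_A$.
\end{proof}

\subsection{Crossing the 2--complex}\label{sec:spine}
It remains to replace an arbitrary isotopy by a $Z$--isotopy. There is nothing to do if $\Sigma$ is a sphere, so assume that it has positive genus. We choose the following pairwise disjoint spheres near $\partial V$, all transverse to $Z$.
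\begin{enumerate}
\item[(a)] For each curve of $\alpha_j$, two parallel copies of its disk, joined by an annulus.
\item[(b)] For each $j$, the sphere in $H_j$ obtained by compressing $\Sigma\times\{1\}$ along $\alpha_j$.
\item[(c)] For $1\leq i\leq n-1$, the belt spheres of the 1--handles of $V_i$.
\end{enumerate}
The Heegaard splitting of $\partial V_i$ is standard \cite{Wal68}, and every diffeomorphism of $\partial V_i$ extends over $V_i$ \cite{LP72}. So we may choose the spheres in (c) to meet $\Sigma$ in one curve each. The spheres in (b) and (c) are the belt spheres of $V$.

Each sphere on the list consists of two disks $d,d'$ and an annulus, where both disks are bounded by copies of one curve $\gamma\subset\Sigma$. In (a) and (b), both disks lie in $H_j$. In (c), $d\subset H_i$ and $d'\subset H_{i+1}$. By Lemma \ref{lem:slides}, we may take every disk in $H_2,\dots,H_{n-1}$ to be standard.

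A \emph{sphere move} on a surface $F$ transverse to $Z$ tubes $F$ to a parallel copy of one of these spheres. The copy lies on the boundary of a thin neighborhood of the 1--skeleton that misses $F$. The tube follows an arc outside this neighborhood whose interior misses $F\cup Z$. The next lemma is the familiar principle that finger moves can be done first.

\begin{lemma}\label{lem:spheres}
Isotopic surfaces transverse to $Z$ become $Z$--isotopic after finitely many sphere moves on each.
\end{lemma}

\begin{proof}
A generic isotopy is a $Z$--isotopy, except when the surface is tangent to a 2--cell or crosses an edge. A tangency is a finger move across the 2--cell, or its inverse. A finger move is a tubing to a small sphere that meets the cell twice, and this sphere can be slid along the cell to one of type (a). Crossing an edge has the same effect as tubing to its belt sphere, up to an isotopy that misses the 1--skeleton. Hence the surfaces are connected by $Z$--isotopies, sphere moves, and inverse sphere moves.

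A $Z$--isotopy extends to an ambient isotopy that preserves $Z$ and is fixed near the 1--skeleton, so it carries sphere moves to sphere moves. Two sphere moves on the same surface can be made with disjoint spheres and, by general position, disjoint arcs. They therefore commute. So an inverse move followed by a move can be replaced by a move followed by an inverse move. Repeating this puts all the inverse moves last.
\end{proof}

\begin{lemma}\label{lem:realize}
Let a planar movie have multisection $\Tcal$ and surface $F$. The result of a sphere move on $F$ is $Z$--isotopic to the surface of a planar movie whose multisection is a perturbation of $\Tcal$.
\end{lemma}

\begin{proof}
Let $S$ be the sphere, with curve $\gamma$ and disks $d,d'$, and let $\eta$ be the arc. Isotope $\gamma$ off a system of shadows of $\tau_\theta$ at the time of $S$. In case (c) with $i\geq2$, isotope it off the polygons of the step between $J_i$ and $J_{i+1}$. Choose a point $*\in\Sigma$ next to $\gamma$, and let $\eta_0$ be the vertical arc from $*$ to $S$.

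After its initial disks, the movie consists of isotopies and band moves. Thus a generic path in $X\setminus(Z\cup F)$ can be pushed forward in time into $V_n$. There it can be pushed to $\partial V_n$, since the capping disks are boundary parallel. It can then be pushed into the punctured surface $\Sigma$, since the final link is in bridge position. Hence $\eta$ is homotopic to a path $\lambda\subset\Sigma$ from a puncture to $*$, followed by $\eta_0$. Homotopic arcs in a 4--manifold are isotopic.

Suppose first that $S$ does not come from $V_1$. Make a $\{1\}$--perturbation near the puncture, and drag the new cap along $\lambda$ to $*$. The movie is still planar and the surface has changed by a $Z$--isotopy. The tube now runs from the new cap along $\eta_0$. There are two tubes along this arc, and they are interchanged by rotating the cap through $\pi$. Tubing to $S$ amounts to sliding the cap across $d$ and then back across $d'$.

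By Lemma \ref{lem:slides}, these are compositions of slides allowed in a planar movie. In case (c), the cap spends the intervening polygon step as a thin bigon along $\gamma$, disjoint from the other polygons. If $d'\subset H_n$, the slide back is absorbed into the capping disks. Each slide is an isotopy in its handlebody, so the multisection does not change further.

Now suppose that $S$ comes from $V_1$, so that $d\subset H_1^+$. Before choosing $\lambda$, push the initial disks off $\eta_0$, and isotope $d$ off those disks and the interior of $\eta_0$. Make an $\{n\}$--perturbation along $\lambda$ in place of the $\{1\}$--perturbation. It creates a small circle at $*$, which is born at the start and is joined to the rest of the link in the last polygon step. Let this circle instead be born as the boundary of $d$, extended along $\eta_0$, and slide it back across $d'$ at the beginning of $J_2$. This planar movie realizes the tubing, with no further change in the multisection.
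\end{proof}

We can now assemble the proof of the main theorem.

\begin{theorem}\label{thm:main}
Fix an $n$--section, $n\geq 3$, of a closed connected orientable 4--manifold $X$. Any two bridge multisections of isotopic surfaces in $X$ have a common perturbation.
\end{theorem}

\begin{proof}
Choose planar movies for the two multisections $\Tcal$ and $\Tcal'$. By Lemmas \ref{lem:spheres} and \ref{lem:realize}, after perturbing both we may assume that their surfaces are $Z$--isotopic. Proposition \ref{prop:straight} gives labeled diagrams with $\Tcal\preceq[A,\ell]$ and $\Tcal'\preceq[A',\ell']$ such that $F_A$ and $F_{A'}$ are $Z$--isotopic. Cable moves do not change $[A',\ell']$, so by Proposition \ref{prop:calculus} we may assume that $A$ and $A'$ have a common refinement. By Proposition \ref{prop:upper}, the two classes have an upper bound for $\preceq$. Now \eqref{eq:bound} gives a common perturbation.
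\end{proof}

Repeating a tangle in a multiplane diagram does not change the surface. This gives the following form of the uniqueness theorem of \cite{AE24}.

\begin{corollary}\label{cor:diagrams}
Consider two multiplane diagrams of isotopic surfaces in $S^4$, and repeat tangles in the shorter one until they have the same length. The diagrams can then be made equal by interior Reidemeister moves, mutual braid moves, and multiple-sector perturbations, without ever decreasing the bridge number.
\end{corollary}

Any two trisections of $X$ become isotopic after stabilizations \cite{GK16}, and stabilizing away from a surface keeps it in bridge position. So we also obtain a Reidemeister--Singer theorem for pairs.

\begin{corollary}
Any two bridge trisections of a pair $(X,F)$, with possibly different trisections of $X$, become isotopic after stabilizations and perturbations.
\end{corollary}

\section{Perturbations through few sectors}\label{sec:short}

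The following relation trades a perturbation through many sectors for three through fewer.

\begin{lemma}\label{lem:exchange}
Let $\Tcal'$ be an $m$--sector perturbation of $\Tcal$, where $2\leq m\leq n-2$. Then some $(n-m)$--sector perturbation of $\Tcal'$ is obtained from $\Tcal$ by two $(m-1)$--sector perturbations.
\end{lemma}

\begin{proof}
After relabeling, $\Tcal'$ is a $\{1,\dots,m+1\}$--perturbation along an arc $c$. Divide $c$ into consecutive arcs $c_1,c_0,c_2$. Using the given vertical bands over $c$, perturb $\Tcal$ along $c_1$ with index set $\{1,\dots,m\}$. Then perturb along $c_2$ with index set $\{2,\dots,m+1\}$. Call the result $\Tcal''$.

We check condition (3) of Definition \ref{def:pert}, starting from the given polygon systems for $L'_1,\dots,L'_m$. For the first perturbation, stretch the polygon that touches $c_2$ along $c_2\cup c_0$. For the second, add a bigon over $c_0$ in the sectors $2,\dots,m-1$. In sector $m$, extend the polygon that touches $c_1$ by a thin strip, so that it gains the two sides $c_1$ and $c_0$.

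The tangles $T''_2,\dots,T''_m$ are $T'_2,\dots,T'_m$ together with the cap over $c_0$. For every other $i$, the tangle $T_i''\cup c_0$ is isotopic to $T_i'$. For $i=1$ and $i=m+1$ one straightens a zigzag, and for $i>m+1$ the caps over $c_1$ and $c_2$ join to form the cap over $c$. Each of $L''_{m+1},\dots,L''_{n-1}$ contains a bigon of caps over $c_1$, and $L''_n$ contains one over $c_2$. By Remark \ref{rem:leaf}, these links have polygon systems meeting $c_0$ only in its endpoints, on different polygons. Hence $\Tcal''$ is an $\{m+1,\dots,n,1\}$--perturbation of $\Tcal'$ along $c_0$.
\end{proof}

For the lower bound we use the \emph{cross-sections} $T_i\cup\T_j$, following \cite{IKLM22,AE24}.

\begin{theorem}\label{thm:short}
Fix an $n$--section of $X$ with $n\geq 4$, and allow the $m$--sector perturbations with $m\leq k$ together with their inverses. If $k\geq\lfloor n/2\rfloor$, these moves connect any two bridge multisections of isotopic surfaces. If $k<\lfloor n/2\rfloor$, every bridge multisected surface has infinitely many bridge multisections, no two of which are connected by these moves.
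\end{theorem}

\begin{proof}
Put $p=\lfloor n/2\rfloor$. If $m>p$, then $n-m<m$. So Lemma \ref{lem:exchange} and induction express every perturbation by perturbations through at most $p$ sectors and their inverses. The first statement now follows from Theorem \ref{thm:main}.

If $m<p$, no set of $m+1$ consecutive indices contains both $1$ and $p+1$. An $m$--sector perturbation therefore changes the link $T_1\cup\T_{p+1}\subset H_1\cup H_{p+1}$ by an isotopy or by adding a split unknot. Hence it preserves the largest absolute linking number between two null-homologous components of this link, which we take to be $0$ if there is no such pair.

For every $q\geq1$, the unknotted 2--sphere has a 3--bridge 4--plane diagram $(R_1,R_2,R_3,R_4)$ in which $R_1\cup\overline R_3$ is the $(3,3q)$--torus link \cite[Sec 3.5]{AE24}. Use $p-1$ copies of $R_2$ and $n-p-1$ copies of $R_4$ to get an $n$--plane diagram with $R_1$ and $R_3$ in positions $1$ and $p+1$. Its connected sum with a given multisection represents the same surface as that multisection. The cross-section of the sum contains two null-homologous components with linking number $\pm q$. Thus the invariant takes infinitely many values.
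\end{proof}

\end{document}
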